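\documentclass[11pt]{amsart}
\usepackage{mathrsfs,amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\dom}{dom}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\newcommand{\B}{{\mathscr B}}
\newcommand{\C}{{\mathscr C}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\E}{{\mathscr E}}
\newcommand{\M}{{\mathscr M}}
\newcommand{\U}{{\mathscr U}}
\newcommand{\Sc}{{\mathscr S}}
\newcommand{\OO}{{\mathscr O}}
\newcommand{\Oo}{{\mathscr O}^{(1)}}
\newcommand{\Ot}{{\mathscr O}^{(2)}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\ut}{^{(2)}}
\newcommand{\tr}{^{\mathrm t}}

\title[Almost unary never 1-1 functions]{Clones containing all almost unary never 1-1 functions}
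\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 08A40; secondary 03E05, 08A05}
\keywords{clone lattice, maximal clones, almost unary functions, never 1-1 functions, weakly compact cardinals}

\begin{document}

\begin{abstract}
By a theorem of Pinsker, the clones which contain the set $T_1$ of binary almost unary functions on a regular cardinal $X$ form a countable chain. For $X$ countable or weakly compact we determine all clones which contain the smaller set $T_1\cap T_2$, where $T_2$ consists of the binary never 1-1 functions. They form the product of Pinsker's chain with a two-element chain. In particular, the maximal clone $Pol(T_2)$ is generated by $T_2$. For countable $X$ the hypothesis is optimal: a set of binary functions lies in only countably many clones above the unary functions if and only if, together with the unary functions, it generates all of $T_1\cap T_2$. On every regular $X$, we show that Pinsker's chain is a direct factor of a larger interval of the clone lattice.
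\end{abstract}
\maketitle

\section{Introduction}

\subsection{Clones and the almost unary chain}
Let $X$ be an infinite cardinal, let $\OO^{(n)}$ be the set of functions from $X^n$ to $X$, and put $\OO=\bigcup_{n\geq1}\OO^{(n)}$. A \emph{clone} is a composition-closed subset of $\OO$ containing the projections. We are interested in the clones which contain $\Oo$. Already for $X=\omega$ there are $2^{2^{\aleph_0}}$ of them, as was shown by M.~Goldstern, G.~S\'agi and S.~Shelah \cite{GSS}. So one asks how far down from $\OO$ a complete list can be given.

Subsets of $X$ of cardinality less than $X$ are \emph{small}, and the others are \emph{large}. A function $f(x_1,\dots,x_n)$ is \emph{almost unary} iff for some $k$, fixing the value of $x_k$ always leaves only a small set of values for $f$. For regular $X$ this means that $f$ is bounded by a unary function of $x_k$, and the almost unary functions then form a clone $\U$. We write $T_1$ for the set of binary almost unary functions.

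For $n\geq2$ let $m^n_2(x_1,\dots,x_n)$ be the second entry in the nondecreasing rearrangement of $(x_1,\dots,x_n)$. Let $\M_n$ be the clone generated by $T_1$ and $m^n_2$, and let $\M_\infty=\U$. Fix an injection $p:X^2\to X\setminus\{0\}$. For $S\subseteq X^2$ let $p_S$ agree with $p$ on $S$ and vanish elsewhere, and put
$$\Delta=\{(x,y):y<x\},\qquad \nabla=\{(x,y):x<y\}.$$
Our starting point is the following theorem of M.~Pinsker \cite{Pin}; the statement about $p_\Delta$ goes back to Goldstern \cite{Gol}.

\begin{fact}\label{F:chain}
Let $X$ be regular. Then $\U=\cl{T_1}=\cl{\Oo\cup\{p_\Delta\}}$, and the clones containing $T_1$ are exactly
$$\OO=\M_2\supsetneq\M_3=Pol(T_1)\supsetneq\M_4\supsetneq\dots\supsetneq\M_\infty=\U.$$
\end{fact}

Here, for $H\subseteq\Ot$, the clone $Pol(H)$ consists of all $f$ such that $f(g_1,\dots,g_n)\in H$ whenever $g_1,\dots,g_n\in H$. We call $H$ \emph{closed} iff it contains both projections and $H\subseteq Pol(H)$. In this case the clones with binary part $H$ form the interval $[\cl H,Pol(H)]$.

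\subsection{The second maximal clone}
A binary function $f$ is \emph{never 1-1} iff there are no $u,v\in\Oo$ such that $f(u(x),v(y))$ is injective on $\nabla$ or on $\Delta$. The set of these functions is denoted by $T_2$. We follow the definition in \cite{GP}; it matters that $u$ and $v$ may differ. The next result was proved by G.~Gavrilov \cite{Gav} for countable $X$ and by Goldstern and Shelah \cite{GS} for weakly compact $X$; see \cite[Section 3.3]{GP}.

\begin{fact}\label{F:two}
Let $X$ be countable or weakly compact. Then $T_2$ is closed, and a clone above $\Oo$ lies in $Pol(T_2)$ iff its binary part lies in $T_2$. The maximal clones above $\Oo$ are $Pol(T_1)$ and $Pol(T_2)$.
\end{fact}

Much less is known about $T_2$ than about $T_1$. For $X=\omega$, Goldstern \cite{Gol} showed that $T_2$ and $T_1\cap T_2$ are complete coanalytic sets, and that $T_2$ is the union of an $\omega_1$-chain of closed sets of binary functions which are Borel. He asked for a description of the interval $[\cl{T_2},Pol(T_2)]$, which is marked as unknown in the final diagram of \cite{Pin}. He also asked for a nice cofinal family among the proper closed subsets of $T_2$.

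\subsection{What we prove}
Theorem \ref{T:product} shows that on every regular $X$, the chain of Fact \ref{F:chain} is a direct factor of the interval above a certain small subclone of $\U$. For countable or weakly compact $X$ we then prove in Theorem \ref{T:main} that the clones containing $T_1\cap T_2$ are exactly
$$\M_n\quad\text{and}\quad\M_n\cap Pol(T_2)\qquad(2\leq n\leq\infty).$$
In particular $Pol(T_2)=\cl{T_2}$, which answers the first question. Theorem \ref{T:other} finds the clones above $T_1\cap T_2$ on all other infinite cardinals, except for a class of weakly inaccessible ones which is empty under GCH.

In the last section $X$ is countable. We prove that $T_1\cap T_2$ is the exact threshold (Theorem \ref{T:threshold}): for $H\subseteq\Ot$, only countably many clones contain $H\cup\Oo$ iff $T_1\cap T_2\subseteq\cl{H\cup\Oo}$. The proof answers the second question for closed sets containing the essentially unary functions. Finally, if the base clone need not be generated by binary functions, one can go a step further and add a third chain to the list (Theorem \ref{T:third}).

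\subsection{Notation}
We write $\cl{F}$ for the clone generated by $F$, $\C\vee\D$ for the join of two clones, and $\C^{(n)}$ for the $n$-ary part of $\C$. Tuples and functions are ordered pointwise. A function is \emph{two-valued} iff its values lie in $\{0,1\}$. For binary $f$ we put $f\tr(x,y)=f(y,x)$.

Let $T_0$ be the set of binary functions with small image on every horizontal and every vertical line of $X^2$, and let
$$s(x,y)=\begin{cases}x,&y=0,\\ \min(x,y),&y\neq0.\end{cases}$$
Clearly $T_0\subseteq T_1\cap T_2$ and $s\in T_1$. Counting values on finite squares shows that $s$, $\max$ and the essentially unary binary functions belong to $T_2$.

\section{The chain as a direct factor}

In this section $X$ is any infinite regular cardinal.

\subsection{Gluing functions together}
\begin{defn}
Let $\Sc$ be the clone generated by $\Oo$, $s$ and all two-valued functions. For a clone $\C$, let $\ov\C$ consist of the functions which are \emph{piecewise in} $\C$: those $f$ for which there are finitely many $g_1,\dots,g_m\in\C$ such that $f(x)\in\{g_1(x),\dots,g_m(x)\}$ for all tuples $x$.
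\end{defn}

Note that $\Sc\subseteq\U$, that $\ov\C$ is a clone, and that $\ov{\ov\C}=\ov\C$.

\begin{lem}\label{L:glue}
Let a clone $\C$ contain $\Oo$, $s$ and all $n$-ary two-valued functions, and let $f\in\ov\C$ be $n$-ary. If $f\leq h$ for some $h\in\C$, in particular if $f$ is almost unary, then $f\in\C$.
\end{lem}
\begin{proof}
Let $g_1,\dots,g_m$ witness $f\in\ov\C$. Let $\chi_i$ be $0$ where $f=g_i$ and $1$ elsewhere. Applying a unary function to $s(g_i+2,\chi_i)$, we obtain $g_i'\in\C$ which equals $f+1$ where $f=g_i$ and vanishes elsewhere. Put $h_0=h+1$ and $h_i=s(h_{i-1},g_i')$. Then $h_m=f+1$, so $f\in\C$.
\end{proof}

\subsection{Monotone bounds}
For clones above $\U$ the next lemma is in \cite{Pin}. We use the wild sets of that paper, which are the complements of the weak sets of \cite{GS}.

\begin{lem}\label{L:mono}
Let $\C\supseteq\Sc$ be a clone. Every $g\in\C$ lies below a monotone member of $\C$.
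\end{lem}
\begin{proof}
Let $g$ be $n$-ary and $N=\{1,\dots,n\}$. Call $A\subseteq N$ \emph{wild} iff there is $a_A\in X^{N\setminus A}$ such that $\{g(a_A\cup b):b\in X^A\}$ is large. If no set is wild, $g$ is bounded by a constant. Otherwise consider the monotone function
$$w(x)=\max_{A\text{ wild}}\ \min_{i\in A}x_i.$$
If $w(x)\leq c$, then $\{i:x_i>c\}$ is not wild. By regularity, $G(c)=\sup\{g(x):w(x)\leq c\}$ is therefore an element of $X$. Now $G\circ w$ is monotone and $g\leq G\circ w$, so it suffices to show $w\in\C$.

For wild $A$ and $\xi\in X$ choose $b_A(\xi)\in X^A$ with $g(a_A\cup b_A(\xi))\geq\xi$. For $x\in X^n$ choose a wild set $A$ at which the maximum defining $w(x)$ is attained, and put $\gamma(x)=a_A\cup b_A(w(x))$. Each component $\gamma_i$ is piecewise in $\cl\Oo$. It is also almost unary: if $i\in A$ then $w(x)\leq x_i$, and if $i\notin A$ then $\gamma_i(x)$ is one of finitely many constants. Hence $\gamma_i\in\C$ by Lemma \ref{L:glue}. Since $w$ is piecewise a projection and $w\leq g(\gamma_1,\dots,\gamma_n)$, the same lemma gives $w\in\C$.
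\end{proof}

\subsection{The product}
\begin{thm}\label{T:product}
The maps $\C\mapsto(\C\cap\U,\ \C\vee\U)$ and $(\E,\M_n)\mapsto\ov\E\cap\M_n$ are mutually inverse lattice isomorphisms
$$[\Sc,\OO]\ \cong\ [\Sc,\U]\times[\U,\OO].$$
Moreover, $\ov{\C\cap\U}=\ov\C$, and $\ov\E\cap\M_n=\cl{\E\cup\{m^n_2\}}$ for finite $n$.
\end{thm}
\begin{proof}
Let $\E\in[\Sc,\U]$. Lemma \ref{L:glue} gives $\ov\E\cap\U=\E$. For finite $n$ we have $m^n_2\in\ov\E\cap\M_n$, since $m^n_2$ is piecewise a projection. So the first map sends $\ov\E\cap\M_n$ to $(\E,\M_n)$, and for finite $n$ it sends $\cl{\E\cup\{m^n_2\}}$ to the same pair.

Now let $\C\supseteq\Sc$. For $f\in\C$ let $f_k$ agree with $f$ where $x_k$ is a largest argument, and vanish elsewhere. Then $f_k$ is almost unary and lies in $\C$ by Lemma \ref{L:glue}. Hence $\ov{\C\cap\U}=\ov\C$.

The functions lying below a monotone member of $\C$ form a clone. By Lemma \ref{L:mono} this clone contains $\C$ and $\U$, and thus $\C\vee\U$. Lemma \ref{L:glue} now yields $\ov\C\cap(\C\vee\U)=\C$. So the two maps are inverse to each other, and both preserve inclusion.
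\end{proof}

In particular, a clone $\C\supseteq\Sc$ which contains $\max=m^2_2$ satisfies $\C=\ov\C$.

\section{The interval $[\cl{T_1\cap T_2},\OO]$}

\subsection{Removing a variable}
Put $\B=\cl{\Oo\cup T_0\cup\{s\}}$, so that $\B\subseteq\cl{T_1\cap T_2}$.

\begin{lem}\label{L:arity}
Let $X$ be countable or strongly inaccessible. Then $\Sc\subseteq\B$, and every clone $\C\supseteq\B$ satisfies $\C\subseteq\ov{\cl{\C\ut}}$.
\end{lem}
\begin{proof}
Let $f$ have arity $n\geq3$, and write its arguments as $(x,y,z)$ with $x\in X^{n-2}$. We study $f$ on the set
$$R=\{(x,y,z):x\in(y+1)^{n-2},\ y\leq z\}.$$
This suffices, since the finitely many images of $R$ under permutations of coordinates cover $X^n$.

For $y\leq z$, the \emph{type} of $(y,z)$ consists of $y$, the kernel of the map $x\mapsto f(x,y,z)$ on $(y+1)^{n-2}$, and the map $x\mapsto\min(f(x,y,z),y+1)$ on the same set. By our assumption on $X$, there are fewer than $X$ types for each $y$. Code all types injectively by nonzero elements of $X$. Let $g(y,z)$ be the code of the type of $(y,z)$ if $y\leq z$, and $0$ otherwise. Then $g\in T_0$. For each code $w$ choose a pair $(y_w,z_w)$ of that type; for all other $w$ put $y_w=z_w=0$. Define the $(n-1)$-ary function
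$$h(x,w)=f(x,y_w,z_w).$$

If $f$ is two-valued, then so is $h$, and $f(x,y,z)=h(x,g(y,z))$ on $R$. All binary two-valued functions are in $T_0$. So the two-valued members of $\B$ are closed under Boolean operations and include the characteristic function of $R$. By induction on $n$, all two-valued functions are in $\B$, that is, $\Sc\subseteq\B$.

For the second assertion we also use induction on $n$. Let $f\in\C$. Then $h\in\C$, so $h\in\ov{\cl{\C\ut}}$. Fix a bijection $d:X\to X^{n-1}$ and put $e(k,z)=f(d(k),z)$, so that $e\in\C\ut$. Define $b(v,w)$ as follows. If $v>y_w$ and $v=h(x',w)$ for some $x'\in(y_w+1)^{n-2}$, choose such an $x'$ and put $b(v,w)=d^{-1}(x',y_w)$. Otherwise put $b(v,w)=0$. All entries of $(x',y_w)$ are at most $y_w$ and less than $v$, so $b\in T_0$.

Let $(x,y,z)\in R$ and $w=g(y,z)$, whence $y_w=y$. If $f(x,y,z)\leq y$, then $f(x,y,z)=h(x,w)$. Otherwise $h(x,w)>y$, so $b(h(x,w),w)=d^{-1}(x',y)$ for some $x'$ with $h(x',w)=h(x,w)$. The type records the kernel, so $f(x',y,z)=f(x,y,z)$ and
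$$f(x,y,z)=e\bigl(b(h(x,w),w),z\bigr).$$
Thus at each point of $R$, $f$ agrees with one of two members of $\ov{\cl{\C\ut}}$.
\end{proof}

Fact \ref{F:chain} lists the clones with binary part $T_1$. We can now do the same for every binary part above $\B$.

\begin{thm}\label{T:fibres}
Let $X$ be countable or strongly inaccessible, and let $H\supseteq\B\ut$ be closed. If $H\nsubseteq T_1$, then $Pol(H)=\cl H$. If $H\subseteq T_1$, then the interval $[\cl H,Pol(H)]$ is the chain
$$Pol(H)=\cl{H\cup\{m^3_2\}}\supsetneq\cl{H\cup\{m^4_2\}}\supsetneq\dots\supsetneq\cl H.$$
\end{thm}
\begin{proof}
Let $\D=\ov{\cl H}$. Any clone $\C$ with binary part $H$ has $\ov\C=\D$ by Lemma \ref{L:arity}, so it is of the form $\D\cap\M_n$ by Theorem \ref{T:product}. For $n\geq3$ the binary part of $\M_n$ is $T_1$. Hence $H\nsubseteq T_1$ forces $n=2$. If $H\subseteq T_1$, then $\D\cap\U=\cl H$. So $\D\cap\M_n$ has binary part $H$ for $n\geq3$, while it contains $\max\notin H$ for $n=2$. Theorem \ref{T:product} gives the rest.
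\end{proof}

\subsection{Two chains}
\begin{thm}\label{T:main}
Let $X$ be countable or weakly compact. The clones containing $T_1\cap T_2$ are exactly the clones $\M_n$ and $\M_n\cap Pol(T_2)$ for $2\leq n\leq\infty$. They are pairwise distinct and form the product of $[\U,\OO]$ with a two-element chain. Moreover,
$$Pol(T_2)=\cl{T_2},\qquad \U\cap Pol(T_2)=\cl{T_1\cap T_2},$$
and for finite $n$ the clone $\M_n\cap Pol(T_2)$ is generated by $T_1\cap T_2$ and $m^n_2$.
\end{thm}
\begin{proof}
Weakly compact cardinals are strongly inaccessible, so Lemma \ref{L:arity} applies. Put $\E_0=\cl{T_1\cap T_2}$ and let $\E\in[\E_0,\U]$. If $\E\ut\subseteq T_2$, then $\E\subseteq\ov{\E_0}\cap\U=\E_0$. Otherwise $\E$ contains a binary function which is injective on $\Delta$. Then $p_\Delta\in\ov\E\cap\U=\E$, and $\E=\U$ by Fact \ref{F:chain}.

Hence $[\E_0,\U]=\{\E_0,\U\}$ and $\U\cap Pol(T_2)=\E_0\neq\U$. Since $\max\in Pol(T_2)$, Theorem \ref{T:product} gives
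$$Pol(T_2)=\ov{\E_0}=\cl{\E_0\cup\{\max\}}\subseteq\cl{T_2}.$$
Likewise $\ov\U=\OO$. All assertions now follow from Theorem \ref{T:product}.
\end{proof}

\subsection{Other cardinals}
\begin{thm}\label{T:other}
If $X$ is a successor cardinal, or a regular cardinal for which there is an $X$-Aronszajn tree, then $\cl{T_1\cap T_2}=\U$. If $X$ is singular, then $\cl{T_1\cap T_2}=\OO$.
\end{thm}
\begin{proof}
If $X=\mu^+$, let $k(\cdot,y)$ inject $y$ into $\mu\setminus\{0\}$. Given an Aronszajn tree on $X\setminus\{0\}$, choose a node $t_y$ on each level $y$, and for $x<y$ let $k(x,y)$ be its predecessor on level $x$. In both cases put $k=0$ outside $\nabla$. Then $k\in T_0$.

Let $S=\{(k(x,y),y):x<y\}$. Each $p_S(\cdot,y)$ has small range, so $p_S\in T_1$ and no $p_S(u(x),v(y))$ is injective on $\Delta$. If such a function were injective on $\nabla$, then $u$ would be injective, and for all $x,x'$ there would be $z$ with $(u(x),z),(u(x'),z)\in S$. The range of $u$ would be a large subset of $\mu$, respectively a large chain of the tree. So $p_S\in T_2$. The function $p_S(k(x,y),y)$ is injective and nonzero on $\nabla$ and vanishes elsewhere. It therefore generates $p_\Delta$ over $\Oo$.

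Now let $X$ have cofinality $\lambda<X$, and take $g:X\to\lambda$ such that all sets $\{x:g(x)\leq i\}$ are small. The function $a(x,y)=p(x,\max(g(x),g(y)))$ takes at most $\lambda$ values for fixed $x$. Both $\nabla$ and $\Delta$ contain more than $\lambda$ points with a common first coordinate, so $a\in T_1\cap T_2$. Put $b(p(x,i),p(y,i))=p(x,y)$ whenever $g(x),g(y)\leq i<\lambda$, and $b=0$ elsewhere. Then $b\in T_0$ and $p(x,y)=b(a(x,y),a(y,x))$. Finally, $p$ and $\Oo$ generate $\OO$.
\end{proof}

A strongly inaccessible cardinal without Aronszajn trees is weakly compact. So the only cardinals for which we have not determined the interval are those which are weakly but not strongly inaccessible and have the tree property.

\section{Below $T_1\cap T_2$}

From now on $X=\omega$. We exhibit two ways in which a set of binary functions can fail to generate $T_1\cap T_2$. Each leaves room for uncountably many clones, and we then show that there is no other way.

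Fix a nonprincipal ultrafilter on $\omega$; ``almost all'' refers to it. We shall use the canonical Ramsey theorem \cite{ER}: a function of pairs $i<j$ from an infinite set is, on some infinite subset, constant, an injective function of $i$, an injective function of $j$, or injective.

\begin{lem}\label{L:finite}
Let $f\in T_2$ and let $I\subseteq\omega$ be infinite. There are a finite $F\subseteq I$ and $m\in\omega$ such that for no $z$ are the values $f(x,z)$, $x\in F$, pairwise distinct and at least $m$.
\end{lem}
\begin{proof}
Otherwise enumerate $I$ as $x_0,x_1,\dots$ and choose $z_j$ recursively so that the values $f(x_i,z_j)$, $i<j$, are distinct and exceed those of all earlier steps. Then $f(x_i,z_j)$ is injective on $\nabla$.
\end{proof}

\subsection{Scattered families}
A \emph{pattern} is a finite partial function from $\omega$ to $\omega$, regarded as a set of pairs. Write $P\leq Q$ iff $\dom P\subseteq\dom Q$ and $P(x)\leq Q(x)$ on $\dom P$. A \emph{family} is a downward closed set of patterns. We write $P\sqcup Q$ for a union of patterns with disjoint domains. For a family $\cG$, a pattern $P$ and $x\in\omega$, define the subfamilies
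$$\cG/P=\{Q:P\sqcup Q\in\cG\},\qquad\cG/x=\bigcap_{m\in\omega}\cG/\{(x,m)\}.$$

\begin{defn}
We define two properties by recursion on the ordinal $\alpha$. A family $\cG$ is \emph{$\alpha$-thin} iff there is $\beta<\alpha$ such that $\cG/x$ is $\beta$-scattered for all $x$. It is \emph{$\alpha$-scattered} iff every nonempty subfamily $\cH$ has an element $P$ such that $\cH/P$ is $\alpha$-thin.
\end{defn}

Thus a family is $0$-scattered iff it is empty. Both properties pass to subfamilies and to larger $\alpha$. An $\alpha$-thin family is $\alpha$-scattered, as one can take $P=\varnothing$.

\begin{lem}\label{L:basic}
Let $\cG$ be a family.
\begin{itemize}
\item[(i)] If every nonempty subfamily $\cH$ of $\cG$ has an element $P$ such that $\cH/P$ is $\alpha$-scattered, then $\cG$ is $\alpha$-scattered.
\item[(ii)] Finite unions of $\alpha$-scattered families are $\alpha$-scattered.
\item[(iii)] Let $F\in\Oo$ be increasing. If $F^{-1}\cG=\{P:F\circ P\in\cG\}$ is $\alpha$-scattered, so is $\cG$.
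\item[(iv)] If $\cG$ is $\alpha$-scattered, there is an order-reversing map $r$ from $\cG$ to the ordinals such that for each $P\in\cG$ the family
$\cG^P=\{Q\in\cG/P:r(P\sqcup Q)=r(P)\}$ is $\alpha$-thin.
\end{itemize}
\end{lem}
\begin{proof}
(i) follows from $\cH/P/Q=\cH/(P\sqcup Q)$.

(ii) Let $\cH\subseteq\cG_1\cup\cG_2$. Either $\cH\subseteq\cG_1$, or there is $P\in\cH\setminus\cG_1$, and then $\cH/P\subseteq\cG_2$. Apply (i).

(iii) Use induction on $\alpha$. Given a nonempty $\cH\subseteq\cG$, there are $P\in F^{-1}\cH$ and $\beta<\alpha$ such that $(F^{-1}\cH)/P/x$ is $\beta$-scattered for all $x$. This family contains $F^{-1}(\cH/(F\circ P)/x)$. So $\cH/(F\circ P)$ is $\alpha$-thin.

(iv) Let $\cG_0=\cG$, let $\cG_{\xi+1}$ consist of those $P\in\cG_\xi$ for which $\cG_\xi/P$ is not $\alpha$-thin, and intersect at limits. These are families, and they decrease strictly until they are empty. Let $r(P)$ be the last $\xi$ with $P\in\cG_\xi$. Then $\cG^P=\cG_{r(P)}/P$.
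\end{proof}

Composition of functions will be reflected by two operations on families. A \emph{splitting} of a pattern $P$ is a pair $(K,L)$ of patterns obtained by treating each $(x,v)\in P$ in one of three ways:
\begin{itemize}
\item put $(x,v)$ into $K$;
\item put $(x,v)$ into $L$;
\item for some $k<v$, put $(x,k)$ into $K$ and $(k,v)$ into $L$.
\end{itemize}
Different elements of $P$ must contribute different first coordinates to $L$. Let $\cG_1*\cG_2$ be the set of patterns with a splitting in $\cG_1\times\cG_2$. It contains $P_1\sqcup P_2$ whenever $P_i\in\cG_i$.

A pattern has only finitely many splittings. If $P\leq P'$, a splitting $(K',L')$ of $P'$ induces a splitting $(K,L)$ of $P$ with $K\leq K'$ and $L\leq L'$: make the same choices, replacing the third option by the first when $k\geq P(x)$. Hence $\cG_1*\cG_2$ is a family. We write $\oplus$ for the natural sum of ordinals.

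\begin{lem}\label{L:star}
If $\cG_i$ is $\alpha_i$-scattered for $i=1,2$, then $\cG=\cG_1*\cG_2$ is $(\alpha_1\oplus\alpha_2)$-scattered.
\end{lem}
\begin{proof}
We use induction on $\alpha_1\oplus\alpha_2$. Suppose first that each $\cG_i$ is $\alpha_i$-thin, with witness $\beta_i<\alpha_i$. Put $\beta=\max(\beta_1\oplus\alpha_2,\alpha_1\oplus\beta_2)$. We show that every $\cG/x$ is $\beta$-scattered, using Lemma \ref{L:basic}(i).

Let $\cH\subseteq\cG/x$ be nonempty. If $\cH\subseteq(\cG_1/x)*\cG_2$, it is $\beta$-scattered by induction. Otherwise pick $P\in\cH$ outside this family. There is $m_0\geq x$ such that no splitting $(K,L)$ of $P$ has both $K\sqcup\{(x,m_0)\}\in\cG_1$ and $L\in\cG_2$. For $Q\in\cH/P$ and $m>m_0$, take a splitting of $P\sqcup Q\sqcup\{(x,m)\}$ in $\cG_1\times\cG_2$. By the choice of $m_0$, the pair $(x,m)$ contributes some $(k,m)$ with $k\leq m_0$ to the second pattern. The same $k$ and the same splitting of $Q$ occur for infinitely many $m$. Therefore
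$$\cH/P\subseteq\bigcup_{k\leq m_0}\cG_1*(\cG_2/k),$$
which is $\beta$-scattered by induction.

In the general case take $r_1,r_2$ from Lemma \ref{L:basic}(iv). For $P\in\cG$ let $\Phi(P)$ be the maximum of $r_1(K)\oplus r_2(L)$ over its splittings in $\cG_1\times\cG_2$. Given a nonempty $\cH\subseteq\cG$, choose $P\in\cH$ with $\Phi(P)$ least. Let $Q\in\cH/P$, and let $(K\sqcup K',L\sqcup L')$ be a splitting attaining $\Phi(P\sqcup Q)$, where $(K,L)$ splits $P$. Then
$$\Phi(P)\leq r_1(K\sqcup K')\oplus r_2(L\sqcup L')\leq r_1(K)\oplus r_2(L)\leq\Phi(P).$$
Equality holds throughout, so $Q\in\cG_1^K*\cG_2^L$. Thus $\cH/P$ is covered by finitely many families to which the first case applies.
\end{proof}

For the second operation, call a partition of a pattern into nonempty blocks \emph{admissible} iff every block is in $\cG_2$ and every transversal of the blocks is in $\cG_1$. The patterns with an admissible partition form a family $\cG_1[\cG_2]$.

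\begin{lem}\label{L:wreath}
If $\cG_1$ is $\alpha$-scattered and $\cG_2\neq\varnothing$ is $\gamma$-scattered, then $\cG=\cG_1[\cG_2]$ is $\psi(\alpha)$-scattered, where $\psi(\alpha)=\omega^{\gamma+1+\alpha}$.
\end{lem}
\begin{proof}
We use induction on $\alpha$. The ordinals below $\psi(\alpha)$ are closed under $\oplus$, and include $1$, $\gamma$ and all $\psi(\beta)$ with $\beta<\alpha$.

Suppose first that $\cG_1$ is $\alpha$-thin with witness $\beta$. If $Q\in\cG/x$, then one partition of $\dom Q\cup\{x\}$ is admissible for $Q\sqcup\{(x,m)\}$ for infinitely many $m$. Separating the block of $x$ from the others shows $Q\in\cG_2*((\cG_1/x)[\cG_2])$. By induction and Lemma \ref{L:star}, $\cG$ is $\alpha'$-scattered for $\alpha'=(\gamma\oplus\psi(\beta))+1<\psi(\alpha)$.

In general, take $r$ for $\cG_1$ from Lemma \ref{L:basic}(iv). Let $\Phi(P)$ be the maximum, over all admissible partitions of $P$, of the least value of $r$ on a transversal. Given a nonempty $\cH\subseteq\cG$, choose $P\in\cH$ with $\Phi(P)$ least. For $Q\in\cH/P$ take a partition attaining $\Phi(P\sqcup Q)$. Its restriction to $P$ has a transversal $Y$ with $r(Y)\leq\Phi(P)$. Every transversal $Y'$ of the blocks which miss $P$ satisfies
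$$\Phi(P)\leq\Phi(P\sqcup Q)\leq r(Y\sqcup Y')\leq r(Y)\leq\Phi(P),$$
so $Y'\in\cG_1^Y$. Hence $Q$ is a disjoint union of $|P|$ members of $\cG_2$, possibly empty, and a member of $\cG_1^Y[\cG_2]$. There are only finitely many $Y\subseteq P$. The first case and Lemma \ref{L:star} show that $\cH/P$ is $\psi(\alpha)$-scattered.
\end{proof}

\subsection{An uncountable chain}
\begin{defn}
For binary $f$, let $\cG_f$ be the family of all patterns $P$ for which there is $z$ such that $f(\cdot,z)$ is injective on $\dom P$ and $f(x,z)\geq P(x)$ there. For a countable ordinal $\delta$ with $\omega^\delta=\delta$, let $R_\delta$ be the set of all $f\in T_2$ such that $\cG_f$ and $\cG_{f\tr}$ are $\alpha$-scattered for some $\alpha<\delta$.
\end{defn}

\begin{lem}\label{L:R}
The sets $R_\delta$ are closed and contain the essentially unary binary functions. Their union is $T_2$, and none of them equals $T_2$.
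\end{lem}
\begin{proof}
For $f\in T_2$, the tree of sequences $(x_1,\dots,x_k)$ with $\cG_f/x_1/\cdots/x_k\neq\varnothing$ is well-founded by Lemma \ref{L:finite}. By induction, the family at a node of rank $\rho$ is $(\rho+1)$-thin. So $T_2$ is the union of the $R_\delta$. For essentially unary $f$ the tree has rank at most $1$.

Let $f,g,h\in R_\delta$ and $t=f(g,h)$. Choose a strictly increasing $F$ with $f(a,b)\leq F(\max(a,b))$. We claim that
$$F^{-1}\cG_t\subseteq\cG_h[\cG_g*\cG_f]*\cG_g[\cG_h*\cG_{f\tr}].$$
Let $z$ witness $F\circ P\in\cG_t$. Then $P(x)\leq\max(g(x,z),h(x,z))$. Take the part of $P$ where $g(x,z)\leq h(x,z)$, and partition it according to the value of $h(x,z)$. All transversals are in $\cG_h$. On a block where $h(x,z)=w$, the function $g(\cdot,z)$ is injective because $t(\cdot,z)$ is. Split the block by the first option if $g(x,z)\geq P(x)$, and by the third with $k=g(x,z)$ otherwise. Then $z$ witnesses $K\in\cG_g$ and $w$ witnesses $L\in\cG_f$. The other part of $P$ is treated symmetrically, and the claim follows. The same argument applies to $t\tr=f(g\tr,h\tr)$. By Lemmas \ref{L:basic}(iii), \ref{L:star} and \ref{L:wreath}, $t\in R_\delta$.

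It remains to find, for $1\leq\alpha<\omega_1$, some $a\in T_2$ with $\cG_a$ not $\alpha$-scattered. Let $\ell:\omega\to\alpha$ take each value infinitely often. Let $\cA$ be the family of patterns $P$ such that
\begin{equation}\label{E:label}
x,y\in\dom P\ \text{ and }\ x<y\leq P(x)\quad\Longrightarrow\quad\ell(y)<\ell(x).
\end{equation}
For $\beta\leq\alpha$ let $\cA_{\beta,k}$ consist of its members with domain inside $\{x\geq k:\ell(x)<\beta\}$. Given $P\in\cA_{\beta,k}$ and $\beta'<\beta$, choose $x\geq k$ with $\ell(x)=\beta'$ above all arguments and values of $P$. Then $\cA_{\beta',x+1}\subseteq\cA_{\beta,k}/P/x$. By induction, $\cA_{\beta,k}$ is not $\beta$-scattered.

Enumerate $\cA$ as $(P_z)_{z\in\omega}$. Put $a(x,z)=2^x3^{P_z(x)}$ for $x\in\dom P_z$, and $a(x,z)=0$ otherwise. Then $\cA\subseteq\cG_a$. Each $a(\cdot,z)$ has finite range, so $a(u(i),v(j))$ is never injective on $\Delta$. If it were injective on $\nabla$, then $u$ would be injective and $P_{v(j)}(u(i))$ would tend to infinity with $j$, for each $i$. By \eqref{E:label}, $\ell$ would be strictly decreasing on the range of $u$. So $a\in T_2$.
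\end{proof}

\subsection{Escaping from the chain}
We show that functions which escape the $R_\delta$ generate $T_2$ piecewise, given $T_0$ and $\Oo$.

Fix finite sets $\Lambda_x$ of ordinals, $x\in\omega$. An \emph{$\alpha$-labelled pattern} is a pattern $P$ with labels $\ell(x)\in\Lambda_x\cap\alpha$, $x\in\dom P$, satisfying \eqref{E:label}.

\begin{lem}\label{L:embed}
Suppose $\cG$ is not $\alpha$-scattered. One can assign to each $\alpha$-labelled pattern $(P,\ell)$ an injection $j:\dom P\to\omega$ with $\{(j(x),P(x)):x\in\dom P\}\in\cG$, in such a way that for each $x$ only finitely many numbers occur as $j(x)$.
\end{lem}
\begin{proof}
We use induction on $\alpha$. There is a nonempty $\cH\subseteq\cG$ such that for all $Q\in\cH$ and $\beta<\alpha$ we can fix $k=k(Q,\beta)$ with $\cH/Q/k$ not $\beta$-scattered. For each such pair $(Q,\beta)$, fix an assignment given by the induction hypothesis.

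Call $x\in\dom P$ a \emph{leader} iff $P(x')<x$ for all $x'<x$ in $\dom P$. The leaders are the first elements of consecutive segments of $\dom P$. Any other element $y$ satisfies $x'<y\leq P(x')$ for some $x'$ in its own segment. By \eqref{E:label} and induction on $y$, its label is smaller than that of its leader.

Treat the segments from left to right. Let $Q\in\cH$ be the image of the earlier ones and let $x$ be the next leader. Send $x$ to $k=k(Q,\ell(x))$. The rest of the segment is an $\ell(x)$-labelled pattern; map it into $\cH/Q/k$ by the fixed assignment. The enlarged image is again in $\cH$.

For a given $y$, there are finitely many possibilities for its leader $x$, for $\ell(x)$, and for the labelled pattern to the left of $x$, whose arguments and values are below $x$. Each of them gives finitely many values $j(y)$.
\end{proof}

Let $J$ be a finite set of intervals $[x,v]\subseteq\omega$ with distinct left endpoints. We colour $J$ with two colours by recursion on $|J|$. Let $n_0$ be the least left endpoint. Let $n_{i+1}$ be the least number exceeding $n_i$ and the right endpoints of all intervals of $J$ containing $n_i$. An interval contains at most one $n_i$, and if it does, it gets colour $i\bmod2$. The intervals lying strictly between $n_i$ and $n_{i+1}$ form a proper subset of $J$, which is coloured recursively. This is the colouring used by S.~Norin, A.~Scott and D.~Wood for graphs of bounded pathwidth \cite[Lemma 9]{NSW}; we need an infinitary version of their lemma.

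A \emph{path} in $J$ is a sequence $x_0<\dots<x_m$ of left endpoints of intervals of one colour, such that $x_{i+1}$ lies in the interval starting at $x_i$. Given a sequence $(J^k)_{k\in\omega}$ of such sets, call $y$ \emph{long} iff for every $m$, almost all $J^k$ contain an interval $[y,v]$ with $v\geq m$.

\begin{lem}\label{L:path}
If only finitely many numbers are long, there is no infinite sequence $x_0<x_1<\cdots$ each of whose finite initial segments is a path in almost all $J^k$.
\end{lem}
\begin{proof}
Take a counterexample with the fewest long numbers, and let $n_i^k$ be the numbers used to colour $J^k$. Note that $n_0^k\leq x_0$ for almost all $k$.

Suppose that for each $i$, $n_i^k$ has the same value $n_i$ for almost all $k$. Choose $i,m$ with $x_0\leq n_i<n_{i+1}<x_m$. For almost all $k$, the intervals of the path $x_0,\dots,x_m$ in $J^k$ cover both $n_i$ and $n_{i+1}$. They then have both colours, which is impossible.

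So there are $i,n$ such that $n_i^k=n$ for almost all $k$, while $n_{i+1}^k$ tends to infinity along the ultrafilter. Then some $y\leq n$ is long. Replace each $J^k$ by the set of its intervals strictly between $n_i^k$ and $n_{i+1}^k$. This preserves their colours and reduces the number of long numbers. If $x_m>n$ is not long, its interval survives for almost all $k$. A tail of our sequence thus contradicts minimality.
\end{proof}

\begin{lem}\label{L:generate}
For each $f\in T_2$ there is $\alpha<\omega_1$ with the following property: if $\cG_e$ is not $\alpha$-scattered, then $f$ is piecewise in $\D=\cl{\Oo\cup T_0\cup\{e\}}$.
\end{lem}
\begin{proof}
By symmetry it suffices to treat $f(x,z)$ for $x\leq z$. For such pairs let $k(x,z)$ be the least $x'$ with $f(x',z)=f(x,z)$, and put $k=0$ elsewhere. Then $k\in T_0$. Let
$$D_z=\{x\leq z:k(x,z)=x\leq f(x,z)\},\qquad J_z=\{[x,f(x,z)]:x\in D_z\}.$$
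Since $f(\cdot,z)$ is injective on $D_z$, Lemma \ref{L:finite} shows that any sequence of sets $J_z$ has only finitely many long numbers. By Lemma \ref{L:path}, the tree $W$ of all sequences which are paths in some $J_z$ is well-founded. Let $\alpha$ be the rank of its root, the empty sequence. Let $\Lambda_y$ be the finite set of ranks of the nodes ending in $y$.

For $y\in D_z$, let $\ell_z(y)$ be the least rank in $W$ of a path in $J_z$ ending in $y$. Fix a colour, and let $P_z$ be the restriction of $f(\cdot,z)$ to the left endpoints of that colour. If $x<y\leq P_z(x)$ with $x,y\in\dom P_z$, every path ending in $x$ can be extended by $y$. So $(P_z,\ell_z)$ is an $\alpha$-labelled pattern.

Apply Lemma \ref{L:embed} to $\cG_e$, obtaining injections $j_z$. Put $j(x,z)=j_z(x)$ on $\dom P_z$ and $j(x,z)=0$ otherwise; then $j\in T_0$. There is $u\in\Oo$ such that for each $z$ the numbers $e(j(x,z),u(z))$, $x\in\dom P_z$, are distinct and at least $f(x,z)$. Define $b$ by
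$$b\bigl(e(j(x,z),u(z)),z\bigr)=f(x,z)\qquad(x\in\dom P_z),$$
and $b=0$ elsewhere. Then $b(v,z)\leq v$ and each $b(\cdot,z)$ has finite range, so $b\in T_0$.

The two colours thus give $f_0,f_1\in\D$ with $f(x,z)\in\{f_0(x,z),f_1(x,z)\}$ for $x\in D_z$. Now let $x\leq z$ be arbitrary. If $f(x,z)\geq x$, then $k(x,z)\in D_z$, and $f(x,z)$ is one of the values $f_i(k(x,z),z)$. If $f(x,z)<x$, then $f(x,z)=\min(f(x,z),x,z)$, and the latter function is in $T_0$.
\end{proof}

\subsection{Universal functions}
We come to the second way of failing to generate $T_1\cap T_2$.

\begin{defn}
A binary function $g$ is \emph{universal} iff for every binary $h$ such that all $h(x,\cdot)$ have finite range, there are $u,v,w\in\Oo$ with
$$h(x,y)=w(g(u(x),v(y)))\qquad\text{for all }x\leq y.$$
Let $T_3$ be the set of those $g\in T_2$ for which neither $g$ nor $g\tr$ is universal.
\end{defn}

Essentially unary binary functions belong to $T_3$. Regard each $z\in\omega$ as the code of a finite sequence, and let $z[x]$ be its $x$-th entry, or $0$ if there is none. For a graph $G$ on $\omega$, viewed as a symmetric two-valued function, put
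$$c_G(x,y,z)=G(z[x],z[y]).$$
Let $\nu_G(m)$ be the number of $m\times m$ matrices of the form $(G(a_k,b_l))_{k,l}$ with $a,b\in\omega^m$.

Fix graphs $G_1,\dots,G_r$, where $r\geq0$, and put $M(m)=2^m\nu_{G_1}(m)\cdots\nu_{G_r}(m)$. All functions on $\omega$ act on its ultrapower $\widehat\omega$; the elements of $\widehat\omega\setminus\omega$ are called \emph{nonstandard}. A \emph{condition} is a pair $(I,Z)$ with $I\subseteq\omega$ infinite and $Z\subseteq\omega^\omega$ nonmeager. We consider functions of triples $(i,j,\eta)$ with $i<j$ in $I$ and $\eta\in Z$.
\begin{itemize}
\item An \emph{atom} is a function $u(i)$ or $u(j)$ with $u\in\Oo$, or a function $\zeta(\eta)$ with $\zeta:\omega^\omega\to\widehat\omega$.
\item A function $\chi$ with finite range is \emph{cheap} iff there is $K$ such that for all $m$ and all $i_1<\dots<i_m<j_1<\dots<j_m$ in $I$, there are at most $M(m)^K$ matrices $(\chi(i_k,j_l,\eta))_{k,l}$ with $\eta\in Z$.
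\item A function is \emph{simple} iff it has the form $a_\chi$, where $a_1,\dots,a_q$ are atoms and the selector $\chi$, with values in $\{1,\dots,q\}$, is cheap.
\end{itemize}
A function with finite range which is independent of one of $i,j,\eta$ is cheap, and so is any function of finitely many cheap ones. Cheapness and simplicity persist when $I$ and $Z$ are shrunk. Since meager sets form a $\sigma$-ideal, we can always shrink $Z$ so that a given atom $\zeta(\eta)$ is constant or everywhere nonstandard.

\begin{lem}\label{L:simple}
Let $t\in\cl{T_3\cup\{c_{G_1},\dots,c_{G_r}\}}$ and let $a_1,\dots,a_n$ be atoms. Every condition can be shrunk so that $t(a_1,\dots,a_n)$ becomes simple.
\end{lem}
\begin{proof}
By induction on terms and the preceding remarks, it suffices to treat a generator applied to atoms.

Consider $c_{G_l}(a_1,a_2,a_3)$. We make it cheap, hence simple with the constants $0,1$ as atoms. If $a_3$ is $u(i)$ or $u(j)$, make each atom $\zeta(\eta)$ among $a_1,a_2$ constant or everywhere nonstandard. The value is then independent of $\eta$, since $z[x]=0$ for standard $z$ and nonstandard $x$. Suppose $a_3=\zeta(\eta)$. Either the value is independent of $i$ or of $j$, or one of $a_1,a_2$ is a function of $i$ and the other a function of $j$. In the last case at most $\nu_{G_l}(m)$ matrices occur, by \L o\'s's theorem.

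Now consider $g(a_1,a_2)$ with $g\in T_3$. If both atoms depend on the same variable, this is an atom. If they depend on $i$ and on $j$, it becomes an atom on an infinite subset of $I$, by the canonical Ramsey theorem and $g\in T_2$. Up to symmetry there remains $g(u(i),\zeta(\eta))$.

For each $\eta$ this takes only finitely many nonstandard values, by Lemma \ref{L:finite} and \L o\'s's theorem. Shrink $Z$ so that their number is bounded; they are then covered by finitely many atoms depending on $\eta$. For nonmeager $Z'\subseteq Z$ let $V(i,Z')$ be the set of $v\in\omega$ for which
$$\{\eta\in Z':g(u(i),\zeta(\eta))=v\}$$
is nonmeager. We claim that for some $Z'$, the size of $V(i,Z')$ is bounded on an infinite $I'\subseteq I$. Granting this, remove from $Z'$ those of the countably many displayed sets which are meager. On the resulting condition the standard values are covered by finitely many atoms depending on $i$. The selector can be chosen independent of $j$, so it is cheap.

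Suppose the claim fails. We show that $g$ is universal. Given $h$, let $S_x$ be the finite set of sequences $(h(0,y),\dots,h(x,y))$, $y\in\omega$. Put $S_{-1}=\{\varnothing\}$ and $Z_\varnothing=Z$. At step $x$ choose $i_x\in I$ such that every $V(i_x,Z_\sigma)$, $\sigma\in S_{x-1}$, has more than $|S_0|+\dots+|S_x|$ elements. For each $\tau\in S_x$, extending $\sigma\in S_{x-1}$ say, choose $v_\tau\in V(i_x,Z_\sigma)$ different from all numbers chosen so far. Let $Z_\tau$ be the nonmeager set of $\eta\in Z_\sigma$ with $g(u(i_x),\zeta(\eta))=v_\tau$.

Given $y$, let $\tau=(h(0,y),\dots,h(y,y))$. Since $Z_\tau\neq\varnothing$, \L o\'s's theorem gives $z_y\in\omega$ with $g(u(i_x),z_y)=v_{\tau\restriction(x+1)}$ for all $x\leq y$. This value determines $h(x,y)$. So $g$ is universal, a contradiction.
\end{proof}

The use of sparse finite graphs on widely separated scales in the next proof follows \cite{GSS}.

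\begin{lem}\label{L:many}
The binary part of $\ov{\cl{T_3}}$ is $T_3$; in particular, $T_3$ is closed. There are $2^{2^{\aleph_0}}$ clones with binary part $T_3$.
\end{lem}
\begin{proof}
For $\eta\in\omega^\omega$ let $z_\eta\in\widehat\omega$ be represented by the sequence of codes of the initial segments of $\eta$. It is nonstandard, and $z_\eta[i]=\eta(i)$ for $i\in\omega$. Recall that a nonmeager set $Z$ is dense in some basic open set. Hence, on any finite set of sufficiently large coordinates, the members of $Z$ realize all assignments of values.

We have $\ov{\cl{T_3}}\subseteq\ov{Pol(T_2)}=Pol(T_2)$. Suppose some $t\in\ov{\cl{T_3}}$ is universal. Taking $h(x,z)=\min(z[x],x)$, we get
$$w(t(u(i),v(z_\eta)))=\min(\eta(i),i).$$
Apply Lemma \ref{L:simple}, with $r=0$, to the finitely many pieces of $t$. On some condition, $\min(\eta(i),i)$ is then always among the values of finitely many atoms. Make the atoms depending on $\eta$ constant or everywhere nonstandard. Now the size of $\{\min(\eta(i),i):\eta\in Z\}$ is bounded for $i\in I$, whereas it is $i+1$ for large $i$. This proves the first assertion.

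Next suppose $c_G\in\cl{T_3\cup\{c_{G_1},\dots,c_{G_r}\}}$. Then $c_G(i,j,z_\eta)=G(\eta(i),\eta(j))$ is simple on some condition. It is even cheap, being determined by the selector and by which of the atoms equal $1$. Choosing the $i_k$ and $j_l$ large, we find $K$ with
\begin{equation}\label{E:count}
\nu_G(m)\leq\bigl(2^m\nu_{G_1}(m)\cdots\nu_{G_r}(m)\bigr)^K\qquad\text{for all }m.
\end{equation}

By a theorem of P.~Erd\H os \cite{Erd}, for every $l$ there are $\varepsilon>0$ and arbitrarily large graphs with $m$ vertices, at least $m^{1+\varepsilon}$ edges, and no cycle of length at most $l$. So we can choose finite graphs $\Gamma_n$ with $m_n>m_{n-1}$ vertices, no cycle of length at most $2m_{n-1}$, and
$$e_n\geq n\,m_{n-1}m_n\log m_n$$
edges. For infinite $A\subseteq\omega$ let $G_A$ be the disjoint union of all subgraphs of all $\Gamma_n$, $n\in A$.

If $n\in A$, then $\nu_{G_A}(m_n)\geq2^{e_n}$. Let $n\notin A$. In a subgraph of $G_A$ on at most $2m_n$ vertices, every component is a tree or has at most $m_{n-1}$ vertices. So the subgraph has at most $2m_nm_{n-1}$ edges. A matrix counted by $\nu_{G_A}(m_n)$ is determined by the equalities among its $2m_n$ vertices and the list of these edges. Hence $\log\nu_{G_A}(m_n)=O(m_{n-1}m_n\log m_n)=o(e_n)$ for $n\notin A$.

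Let $A$ range over an almost disjoint family of size $2^{\aleph_0}$. By \eqref{E:count}, no $c_{G_A}$ is generated by $T_3$ and the others. So different sets of these functions generate different clones over $T_3$. All these clones lie in $\ov{\cl{T_3}}$, because the $c_{G_A}$ are two-valued.
\end{proof}

\subsection{The threshold}
\begin{lem}\label{L:tri}
Let $\C\supseteq\Oo$ be a clone. Then $T_1\cap T_2\subseteq\C$, or $\C\ut\subseteq T_3$, or $\C\ut\subseteq R_\delta$ for some $\delta$.
\end{lem}
\begin{proof}
Assume that the last two alternatives fail. Then $\C$ contains a universal function, and for each $\alpha<\omega_1$ a function $e$ with $\cG_e$ not $\alpha$-scattered. This is clear if $\C\ut\subseteq T_2$. Otherwise some $e\in\C$ is injective on $\nabla$. Such an $e$ is universal, and $\cG_e$ contains all patterns, hence all the families $\cA$ from the proof of Lemma \ref{L:R}. We now construct in $\C$ the functions needed for gluing.

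\emph{Step 1: adding a bit.} Fix $e\in\C$ with $\cG_e$ not $2$-scattered. Then $\cG_e/r_0/r_1\neq\varnothing$ for some $r_0,r_1$. So there is $v'\in\Oo$ such that $(l,x)\mapsto e(r_l,v'(x))$ is injective on $\{0,1\}\times\omega$. Consequently, if $f,\chi\in\C$ and $\chi$ is two-valued, every function of the pair $(f,\chi)$ is in $\C$.

\emph{Step 2: binary two-valued functions.} The universal function yields a two-valued $d\in\C$ such that $d(x,y)$ is the $x$-th binary digit of $y$ for $x\leq y$. So every finite $0$-$1$ sequence is an initial segment of some $d(\cdot,y)$. Let $\epsilon(y)$ be the value of $d(x,y)$ for almost all $x$. Either every finite sequence occurs for some $y$ with $\epsilon(y)=0$, or some sequence does not, and then all its extensions occur with $\epsilon(y)=1$. Replacing $d$ by $1-d$ if necessary, we find $\sigma$ all of whose extensions occur with $\epsilon(y)=0$.

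Given a binary two-valued $\chi$, choose $u(0),v(0),u(1),v(1),\dots$ in turn. Take $u(x)$ beyond the length of $\sigma$ and beyond the earlier values of $u$, with $d(u(x),v(y))=0$ for all $y<x$. Take $v(y)$ with $\epsilon(v(y))=0$ and $d(u(x),v(y))=\chi(x,y)$ for all $x\leq y$. Thus $\C$ contains the function which is $\chi$ for $x\leq y$ and $0$ elsewhere. By symmetry and Step 1, $\chi\in\C$.

\emph{Step 3: the function $s$.} As $\cG_e$ is not $1$-scattered, it has a nonempty subfamily in which every pattern extends to a larger domain. So there are distinct $x_0,x_1,\dots$ and numbers $z_k$ with $e(\cdot,z_k)$ injective on $\{x_0,\dots,x_k\}$. Apply the canonical Ramsey theorem to $(i,k)\mapsto e(x_i,z_k)$. This gives $u,v\in\Oo$ such that for $y\leq x$ the value $e(u(y),v(x))$ determines $y$.

Let $\chi$ be the characteristic function of $\{(x,y):0<y\leq x\}$. Put $(a,b)=(u(y),v(x))$ where $\chi=1$, and $(a,b)=(r_0,v'(x))$ where $\chi=0$. By Steps 1 and 2, $a,b\in\C$. Since $s$ is a function of the pair $(e(a,b),\chi)$, we get $s\in\C$.

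Lemma \ref{L:glue} now gives $T_1\cap\ov\C\subseteq\C$. By universality $T_0\subseteq\ov\C$, so $T_0\subseteq\C$. By Lemma \ref{L:generate}, $T_2\subseteq\ov\C$, and therefore $T_1\cap T_2\subseteq\C$.
\end{proof}

\begin{thm}\label{T:threshold}
Let $X$ be countable and $H\subseteq\Ot$. The set of clones containing $H\cup\Oo$ is countable iff $T_1\cap T_2\subseteq\cl{H\cup\Oo}$.
\end{thm}
\begin{proof}
Sufficiency follows from Theorem \ref{T:main}. If the inclusion fails, Lemma \ref{L:tri} places $H$ in $T_3$ or in some $R_\delta$. In the first case apply Lemma \ref{L:many}. In the second, the clones $\cl{R_{\delta'}}$ with $\delta'\geq\delta$ form an $\omega_1$-sequence which, by Lemma \ref{L:R}, is increasing and not eventually constant. So uncountably many of them are distinct.
\end{proof}

\begin{cor}
The sets $T_1\cap T_2$, $T_3$ and $R_\delta$ form a cofinal family among the proper closed subsets of $T_2$ which contain the essentially unary binary functions.
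\end{cor}
\begin{proof}
These sets are closed and proper; for $T_3$, compare Lemma \ref{L:many} with Theorem \ref{T:main}. By the same theorem, no closed set lies strictly between $T_1\cap T_2$ and $T_2$. Now apply Lemma \ref{L:tri}.
\end{proof}

\subsection{A third chain}
Theorem \ref{T:threshold} does not extend to sets $H$ of functions of arbitrary arity. Indeed, the largest clone with binary part $T_3$ is covered by $Pol(T_2)$.

\begin{lem}\label{L:T3T0}
Every $f\in T_2$ is piecewise in $\cl{T_0\cup T_3}$.
\end{lem}
\begin{proof}
By symmetry it suffices to treat $f(x,z)$ for $x\leq z$. For such pairs let $k(x,z)$ be a nonzero code of the sequence
$$\bigl(\min(f(0,z),x),\dots,\min(f(x,z),x)\bigr),$$
and put $k=0$ elsewhere. Then $k\in T_0$. The code determines $x$, so we can define $g(k(x,z),z)=f(x,z)$ for $x\leq z$, and $g=0$ elsewhere. As $g$ is piecewise in $\cl{\Oo\cup\{f\}}$, it lies in $T_2$. We show $g\in T_3$.

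Let $h(x,y)=p(x,y\bmod(x+2))$, and suppose that $u,v,w$ represent $h$ by means of $g$ or $g\tr$ as in the definition of universality. Since $h(x,y)$ determines $x$, there is $x_0$ such that the values of $g$ used for $x_0\leq x\leq y$ are nonzero.

In the case of $g\tr$ we have $g(v(y),u(x_0))\neq0$ for $y\geq x_0$, so $v$ has finite range. But $h(x,y)$ takes $x+2$ values for $y\geq x$, a contradiction for large $x$.

In the case of $g$, there are numbers $n_x$ such that
$$u(x)=k(n_x,v(y)),\qquad h(x,y)=w(f(n_x,v(y)))\qquad(x_0\leq x\leq y).$$
For fixed $y$ the values $f(n_x,v(y))$ are distinct. So the $n_x$ are distinct and tend to infinity. Fix $x\geq x_0$ and take $x'\geq x$ with $n_{x'}\geq n_x$. For $y\geq x'$, the number $\min(f(n_x,v(y)),n_{x'})$ can be read off from $u(x')$, so it does not depend on $y$. Since $h(x,y)$ does, this number is $n_{x'}$. Hence $f(n_x,v(y))$ tends to infinity with $y$, for every $x\geq x_0$. This contradicts Lemma \ref{L:finite}.
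\end{proof}

\begin{thm}\label{T:third}
Let $X$ be countable. The clones containing $\U\cap Pol(T_3)$ are exactly
$$\M_n,\qquad\M_n\cap Pol(T_2),\qquad\M_n\cap Pol(T_3)\qquad(2\leq n\leq\infty).$$
They form the product of $[\U,\OO]$ with a three-element chain.
\end{thm}
\begin{proof}
By Lemma \ref{L:many}, $Pol(T_3)$ contains $\ov{\cl{T_3}}$, and hence $\Sc$ and $\max$. By Fact \ref{F:two} and $T_3\neq T_2$, it is a proper subclone of $Pol(T_2)$. Let $\C\supsetneq Pol(T_3)$. Then $\C=\ov\C$ and $\C\ut\supsetneq T_3$. So $\C$ contains a universal function, and therefore $T_0$. Lemma \ref{L:T3T0} gives $T_2\subseteq\C$, and $\C$ is $Pol(T_2)$ or $\OO$ by Theorem \ref{T:main}. Thus $[Pol(T_3),\OO]$ is a three-element chain, and Theorem \ref{T:product} completes the proof.
\end{proof}

\subsection{The whole list}
For countable $X$, the diagram shows every clone above $\U\cap Pol(T_3)$. Its first row is Pinsker's chain. The first two rows are the clones containing $T_1\cap T_2$, and this also holds for weakly compact $X$.
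{\small
$$
\begin{array}{ccccccc}
\OO&\supset&Pol(T_1)&\supset&\M_4&\supset\cdots\supset&\cl{T_1}\\[2pt]
\cup&&\cup&&\cup&&\cup\\[2pt]
Pol(T_2)=\cl{T_2}&\supset&\M_3\cap Pol(T_2)&\supset&\M_4\cap Pol(T_2)&\supset\cdots\supset&\cl{T_1\cap T_2}\\[2pt]
\cup&&\cup&&\cup&&\cup\\[2pt]
Pol(T_3)&\supset&\M_3\cap Pol(T_3)&\supset&\M_4\cap Pol(T_3)&\supset\cdots\supset&\U\cap Pol(T_3)
\end{array}
$$}

\end{document}
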